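# Semiclassical limit of the FZZT Liouville theory with negative boundary cosmological constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical limit of the FZZT path integral is determined for real boundary cosmological constants of either sign. The surface is any compact bordered surface, and the heavy bulk and boundary operators are subject only to the Seiberg bounds. On an explicit domain of the constants the limit is the minimum of the classical Liouville action, and outside the closure of this domain it is infinite. The one-loop term is obtained when the minima are nondegenerate. The Polyakov conjecture is proved for the limit almost everywhere, and an example exhibits a first order transition.

## 1. Introduction

Hadasz and Jaskólski [1] introduced a classical action for the boundary Liouville theory of [2]. They proved that along a smooth family of solutions it generates the accessory parameters, extending the Polyakov relations known on the sphere [3]. They also compared it with the exact quantum correlators in four examples with at most two insertions. In their elliptic examples the boundary is typically convex, which corresponds to a negative boundary cosmological constant.

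The path integral has since been constructed rigorously [4], and its structure constants have been derived [5, 6]. Lacoin, Rhodes and Vargas [7] established its semiclassical limit on the sphere. The closest result to ours is due to Cerclé [8]. He obtained the limit on bordered surfaces, with the one-loop term and the accessory parameters, for *nonnegative* boundary cosmological constants. Fan and Tu [9] treated two-pointed quantum disks with fixed area or with one fixed boundary length.

For negative constants the arguments of [7, 8] do not apply. The interaction is unbounded below and the action is not convex, so even convergence of the path integral needs proof. Tail estimates for ratios of chaos measures, motivated by this question, appear in [10].

We determine the limit for all real boundary constants off one hypersurface. Write the geodesic curvature of a boundary arc as $\cos\alpha$. The limit is finite if all these curvatures are below 1 and, at every corner of angle $\pi\nu$,

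$$\alpha_-+\alpha_+>\pi(1-\nu).$$

It is infinite if one of these inequalities is strictly reversed (Theorem 1).

The first condition is familiar from the classical problem on smooth surfaces [11, 12], and our Lemma 1 is a version of the divergence-theorem argument used there. For singular surfaces, the arXiv version of [13] obtains solutions by minimization under the first condition alone. Lemma 3 shows that minimization needs the second as well. We do not use that result of [13].

The main step is a bound on the path integral that is uniform in the coupling constant. It uses no exact formula. We cut the boundary into pieces of bounded quantum length and decouple them by Talagrand's transport inequality [14]. A related variational method was applied to other semiclassical limits in [15].

Our results do not cover the critical hypersurface, parabolic or hyperbolic weights, or correlators that violate the Seiberg bound. The last are defined only by analytic continuation, and most examples of [1] are of that kind.

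Sect. 2 introduces the action and the classical inequalities. Sect. 3 defines the path integral and states the main theorem, which is proved in Sects. 4 and 5. Sect. 6 treats the Polyakov conjecture and Sect. 7 gives two examples. The Gaussian estimates are collected in the Appendix.

## 2. The classical Liouville action

Let $\Sigma$ be a compact connected Riemann surface with nonempty boundary. Mark distinct interior points $z_i$ and boundary points $x_j$, with parameters $\xi_i,\nu_j>0$. Let $\omega$ be a real function on $\partial\Sigma$, equal to a constant $\omega_k$ on each component $\Gamma_k$ of $\partial\Sigma\setminus\{x_j\}$. Its values on the two sides of $x_j$ are $\omega_j^\pm$. In the notation of [1] we take $m=1$ and $\varphi=2u$.

Fix a conformal metric $g$ that is a flat cylinder near each boundary component and is flat near each $z_i$. Put

$$\sigma=\sum_i(1-\xi_i)\delta_{z_i}+\sum_j\frac{1-\nu_j}{2}\delta_{x_j}-\frac{K_g}{2\pi}\,d\mathrm{vol},\qquad s=\sigma(\Sigma).$$

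The Seiberg bound is $s>0$. Let $G$ be the Neumann Green function with zero mean, normalized by $G\sim-\log|z-z'|$ in the interior. Set $H=\int G(\cdot,z)\,d\sigma(z)$.

We consider fields $u=H+v$ with $v\in H^1(\Sigma)$. We write $\bar v$ for the mean of $v$, $\|\cdot\|_a$ for the norm of $H^a$, and

$$D(v)=\int|\nabla v|^2,\qquad dA_v=e^{2u}d\mathrm{vol},\qquad dL_v=e^{u}dl,\qquad V_v=A_v+\int\omega\,dL_v .$$

Here $A_v$ and $L_v$ also denote the total masses.

Let $\Sigma_r$ be $\Sigma$ with discs and half-discs of radius $r$ about the marked points removed. Let $\sigma_r$ be $\sigma$ with its atoms spread uniformly over the corresponding circles and semicircles. The action of [1], in the background $g$, is

$$S[u]=\lim_{r\to0}\Big[\frac1{4\pi}\int_{\Sigma_r}|\nabla u|^2-\int u\,d\sigma_r-\frac{\gamma_0}{2}\log r\Big]+\frac{V_v}{4\pi},$$

where $\gamma_0=\sum(1-\xi_i)^2+\frac12\sum(1-\nu_j)^2$. Green's formula gives

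$$S[u]=\frac{J(v)}{4\pi}-\frac{\mathcal W}{2},\qquad J(v)=D(v)-4\pi s\bar v+V_v, \tag{2.1}$$

with $\mathcal W=\lim_{r\to0}\big(\iint G\,d\sigma_rd\sigma_r+\gamma_0\log r\big)$.

At a critical point, $v$ is continuous, and smooth away from the marked points. The metric $e^{2u}g$ then has curvature $-1$, geodesic curvature $-\omega/2$, cone angles $2\pi\xi_i$ and corner angles $\pi\nu_j$. We define $S_{\rm cl}=\inf S$.

Let $\alpha(\omega)=\arccos(-\omega/2)$ for $|\omega|\le2$, and $\alpha(\omega)=\pi$ for $\omega\ge2$. The *admissible* constants form the open set

$$\mathcal A=\big\{\,\omega_k>-2\ \text{ for all }k,\quad \alpha(\omega_j^-)+\alpha(\omega_j^+)>\pi(1-\nu_j)\ \text{ for all }j\,\big\}. \tag{2.2}$$

It contains the orthant $\omega\ge0$ treated in [8].

### 2.1 Two inequalities

**Lemma 1.** For $f\in C^1[0,T]$ and real $\alpha_\pm$,

$$2\cos\alpha_+\,e^{f(0)}+2\cos\alpha_-\,e^{f(T)}\le\int_0^T(f'^2+e^{2f})+\frac{(\pi-\alpha_+-\alpha_-)^2}{T}.$$

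*Proof.* Let $\psi$ be linear from $\alpha_+$ to $\pi-\alpha_-$. Integrate

$$(-2e^f\cos\psi)'=-2f'e^f\cos\psi+2\psi'e^f\sin\psi\le f'^2+e^{2f}+\psi'^2.\qquad\square$$

Taking $\alpha_+=0$ and $\alpha_-=\pi/2$ on vertical lines, we get on the unit square

$$2\int_0^1e^{u(x,0)}dx\le\int_{[0,1]^2}(|\nabla u|^2+e^{2u})+C_0,\qquad C_0=\pi^2/4. \tag{2.3}$$

Near a corner we use coordinates $(t,\theta)$ on a strip of width $\pi$. We write $\hat u(t)$ for the mean of $u$ over $\theta$.

**Lemma 2.** Let $\omega^\pm,\nu$ satisfy (2.2). For small $\delta>0$ there is a nondecreasing Lipschitz function $\Psi\ge0$ such that, for every $C^1$ function $u$ on $R=[t_0,t_0+1]\times[0,\pi]$,

$$\int_{\theta=0,\pi}(\delta-\omega)e^u\,dt\le(1-\delta)\int_R\big(|\nabla(u-\nu t)|^2+e^{2u}\big)+\Psi(\hat u(t_0+1))-\Psi(\hat u(t_0)).$$

*Proof.* It suffices to treat $\delta=0$. The general case follows by applying that one to the admissible constants $(\omega^\pm-\delta)/(1-\delta)$. Put

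$$\mathcal E(f)=\int_0^\pi(f'^2+e^{2f})+\omega^+e^{f(0)}+\omega^-e^{f(\pi)}.$$

Choose $0\le\alpha_\pm\le\alpha(\omega^\pm)$ with sum $\pi\max(1-\nu,0)$. Lemma 1 gives $\mathcal E\ge-\pi\nu^2$. The same bound for $\omega^\pm/(1-\eta)$, with $\eta$ small, gives $\mathcal E(f)\ge\eta\int f'^2-\pi\nu^2$.

So if $\mathcal E(f)<0$, the oscillation of $f$ is bounded, and $\mathcal E(f)\ge-Ce^{\hat f}$. In all cases, therefore,

$$\mathcal E(f)\ge-\pi\vartheta(\hat f)^2,\qquad\vartheta(x)=\min(\nu,Ce^{x/2}).$$

For $0\le\vartheta\le\nu$ and real $p$ we have $(p-\nu)^2-\vartheta^2\ge-2\vartheta p$. Hence

$$\int_0^\pi(u_t-\nu)^2d\theta+\mathcal E(u(t,\cdot))\ge-2\pi\vartheta(\hat u)\,\hat u'.$$

Integrate in $t$ and take $\Psi(x)=2\pi\int_{-\infty}^x\vartheta$. $\square$

### 2.2 Outside the admissible domain

**Lemma 3.** If $\omega\notin\overline{\mathcal A}$, then $S_{\rm cl}=-\infty$.

*Proof.* Suppose first that $\omega_k<-2$. Let $d$ be the distance to a compact interval $I\subset\Gamma_k$. Take $v=-\log(\delta+d)-H$ near $I$, multiplied by a fixed cutoff. Then

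$$J(v)=(2+\omega_k)|I|/\delta+O(|\log\delta|)\to-\infty\qquad(\delta\to0).$$

Otherwise $\lambda=1-(\alpha_++\alpha_-)/\pi>\nu$ at some corner, where $\alpha_\pm=\alpha(\omega^\pm)$. Since $J$ increases with $\omega$, we may assume $\alpha_\pm>0$. The function

$$f(\theta)=\log\frac{\lambda}{\sin(\alpha_++\lambda\theta)}$$

gives equality in Lemma 1, so $\mathcal E(f)=-\pi\lambda^2$.

Write $z=x_j+r_0e^{t+i\theta}$, and choose $v$ so that $e^{2u}g=e^{2f}(dt^2+d\theta^2)$ for $-T\le t\le-1$. Interpolate to $v=0$ for $t\ge0$ and to $v=\nu T$ for $t\le-T-1$. In the middle region $\nabla v=(-\nu,f')+O(e^t)$, and $\bar v$ stays bounded. Thus

$$J(v)=\pi(\nu^2-\lambda^2)T+O(1)\to-\infty\qquad(T\to\infty).\qquad\square$$

## 3. The path integral

Let $b>0$ be the coupling constant. Put $Q=b+1/b$, $q=1+b^2$ and $\hbar=4\pi b^2$. As in [1], the cosmological constants are $\mu=1/\hbar$ and $\mu_B=\omega/\hbar$. The insertions are $e^{Q(1-\xi_i)\phi}$ and $e^{Q(1-\nu_j)\phi/2}$.

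Let $X$ be the Gaussian field with covariance $G$. Its regularization $X_\epsilon$ is $e^{\epsilon^2\Delta}X$, truncated to finitely many Neumann eigenfunctions. We keep enough of them that the covariance changes by at most $\epsilon$. The area and length of the field $c+bX$ are the limits as $\epsilon\to0$ of

$$dA=\epsilon^{2b^2}e^{2(qH+c+bX_\epsilon)}d\mathrm{vol},\qquad dL=\epsilon^{b^2}e^{qH+c+bX_\epsilon}dl .$$

For small $b$ these limits exist in $L^2$. With $V=A+\int\omega\,dL$, the correlator of [4] is, up to a factor independent of $b$,

$$Z_b=e^{q^2\mathcal W/2b^2}\int_{\mathbb R}\frac{dc}{b}\,e^{qsc/b^2}\;\mathbb E\,e^{-V(c+bX)/\hbar}\ \in(0,\infty]. \tag{3.1}$$

Other standard regularizations rescale the cosmological constants by $1+O(b^2)$. This affects only the constant in (3.2) below.

Denote by $G_0$ the limit of $\mathbb EX_\epsilon^2+\log\epsilon$ in the bulk, and by $G_\partial$ the limit of $\mathbb EX_\epsilon^2+2\log\epsilon$ on the boundary. A minimizer $v$ of $J$ is *nondegenerate* if

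$$\mathcal Q_v(f)=D(f)+2\int f^2dA_v+\frac12\int\omega f^2dL_v>0\qquad\text{for all }f\in H^1\setminus\{0\}.$$

**Theorem 1.** Assume $s>0$.

**(a)** If $\omega\in\mathcal A$, the action attains its minimum, $Z_b$ is finite for small $b$, and

$$\lim_{b\to0}\,(-b^2\log Z_b)=S_{\rm cl}.$$

Under the normalized measure (3.1), the field $c+bX$ lies outside any fixed $H^{-1}$-neighbourhood of the set of minimizers with probability at most $e^{-\eta/b^2}$, for some $\eta>0$ and small $b$.

**(b)** If $\omega\notin\overline{\mathcal A}$, then $b^2\log Z_b\to+\infty$.

**(c)** If $\omega\in\mathcal A$ and all minimizers are nondegenerate, they are finite in number and

$$\lim_{b\to0}e^{S_{\rm cl}/b^2}Z_b=\sum_v e^{\mathcal W+s\bar v}\int_{\mathbb R}dc\;\mathbb E\,e^{-U_v(c)/4\pi}\in(0,\infty), \tag{3.2}$$

where the sum is over minimizers and

$$U_v(c)=2\int\big({:}(c+X)^2{:}+G_0+H\big)dA_v+\frac12\int\omega\big({:}(c+X)^2{:}+G_\partial+2H\big)dL_v .$$

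For $\omega\ge0$ the minimizer is unique and nondegenerate. In that case (c) gives back the asymptotics of [8] for constant curvatures.

## 4. The stability bound

**Proposition 4.** Let $\omega\in\mathcal A$, with $s$ arbitrary. For every $p>0$ there are $C$ and $b_0>0$ such that, for all $b<b_0$ and $c\in\mathbb R$,

$$\hbar\log\mathbb E\,e^{-V(c+bX)/\hbar}\le C-p\,c_+ .$$

By Fatou's lemma it is enough to prove this for $X_\epsilon$, uniformly in $\epsilon$.

### 4.1 The transport inequality

Let $w$ range over the finite-dimensional space in which $X_\epsilon$ takes values. Let $\mathcal F$ be measurable, with the value $-\infty$ allowed, and let $\mathcal R=\mathcal R(X_\epsilon)$ be integrable. Then

$$\mathcal F(bX_\epsilon+w)-D(w)\le\mathcal R\ \text{ for all }X_\epsilon,w\quad\Longrightarrow\quad\hbar\log\mathbb E\,e^{\mathcal F(bX_\epsilon)/\hbar}\le\mathbb E\mathcal R. \tag{4.1}$$

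This is the dual form of Talagrand's inequality [14]. That inequality says that a law of relative entropy $h$ with respect to the standard Gaussian can be coupled to it with mean squared distance at most $2h$. In our normalization the coupling has $\mathbb ED(w)\le\hbar h$. So $\mathcal F$ has mean at most $\mathbb E\mathcal R+\hbar h$ under that law, and the Gibbs variational principle gives (4.1).

The point of (4.1) is that errors from different parts of the surface simply add. No independence is needed. For the rest of this section, $A$ and $L$ refer to the field $c+bX_\epsilon+w$, and $D=D(w)$.

### 4.2 Boxes

Around each $x_j$ take a small half-disc with the chart $x_j+r_0e^{t+i\theta}$, $t<0$. Cut it into the rectangles $R_k=[-k,-k+1]\times[0,\pi]$, $k\ge1$. Cut the rest of $\partial\Sigma$ into finitely many short intervals, using the flat collar as a chart. These *regular* intervals and the two boundary sides of each $R_k$ are called *roots*.

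For a subinterval $I$ of a root, let $B_I=I\times[0,|I|]$ be the square over it in the chart, and let $B_I^{\uparrow}$ be its upper half. Squares over different roots have disjoint interiors. A *box* is any $B_I$, $B_I^\uparrow$ or $R_k$. We write $D_B$ for the Dirichlet integral over a box $B$ and $\langle\cdot\rangle_B$ for the mean over it.

In a chart where $g=e^{2\rho}|dz|^2$, put $v=c+qH+w+\rho$. Over a regular root, $\nabla(v-w)$ is bounded. At a corner,

$$|\nabla(v-\nu t-w)|\le C(b^2+e^t). \tag{4.2}$$

The following lemma is proved in the Appendix.

**Lemma 5.** To each box one can attach random variables $\zeta_B$ and $\Xi_B\ge0$, depending only on $X_\epsilon$, with the following properties. All constants are uniform in $B$, $\epsilon$ and small $b$.

1. The variables $\Xi_B$, $|\zeta_{R_1}|$ and $|\zeta_{R_k}-\zeta_{R_{k+1}}|$ have mean at most $Cb$. So does $|\zeta_{B_I}-\zeta_{B_{I'}}|$ when $I'$ is a half of $I$. Moreover $\zeta_{B_I^\uparrow}=\zeta_{B_I}$.
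2. For all $\Lambda,\eta>0$ there is $\eta'>0$ with this property. If $D_B(v)\le\Lambda$ and $\Xi_B\le\eta'$, then the area of $B$ and the lengths of its sides on $\partial\Sigma$ equal those for $e^{2(v+\zeta_B)}|dz|^2$, up to factors in $[1-\eta,1+\eta]$.
3. If $B$ has width $r$, the length $L(B)$ of its sides on $\partial\Sigma$ satisfies
$$\log L(B)\le\langle v\rangle_B+\zeta_B+\log r+C(1+D_B(v))+\Xi_B .$$

A box with $\Xi_B\le\eta'$ is called *good*. The indicator that a box is not good is at most $\Xi_B/\eta'$.

### 4.3 Patterns

Fix a large $K\ge1$, to be chosen below. To each configuration we attach the following data.

- The *depth* $n_j$ is the largest $k$ with $L(R_k)>e^{-\nu_jk/2}$ at $x_j$, or $0$ if there is none. It is finite for small $b$. Deeper rectangles have total length at most $C$, and we discard their roots.
- For each remaining root $I_0$, the dyadic subintervals $I$ with $L(I)>K$ form a finite tree $\mathcal T$, possibly empty.
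- The maximal dyadic intervals with $L(I)\le K$ partition $I_0$ into $|\mathcal T|+1$ pieces. If $\mathcal T\neq\emptyset$, merge consecutive pieces from left to right until the length exceeds $K$, and add any remainder to the last group. If $\mathcal T=\emptyset$, take $I_0$ as the only group. There are at most $1+L(I_0)/K$ *groups*, each of length at most $3K$.

The depths, trees and groups form the *pattern*. Its size is $N=\sum n_j+\sum|\mathcal T|$. There are at most $C^{N+1}$ patterns of size $N$, because trees and groupings can be encoded by binary strings of total length $O(N+1)$.

We now fix a pattern and assume that $c+bX_\epsilon+w$ has it. The symbol $\mathcal R$ will denote a sum of bounded multiples of the variables in Lemma 5(1) and of $b$. The boxes in this sum are determined by the pattern, and each occurs a bounded number of times. Thus $\mathcal R$ does not depend on $c$ or $w$, and in total

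$$\mathbb E\mathcal R\le Cb\,(N+1). \tag{4.3}$$

### 4.4 A single root

**Lemma 6.** Let $0<\kappa<1$ and $K\ge C_0/(1-\kappa)$. For a root $I_0$ with square $B_0$,

$$2\kappa L(I_0)\le A(B_0)+D_{B_0}(v)+C_0+\mathcal R, \tag{4.4}$$

$$|\mathcal T|\le C\big(L(I_0)+A(B_0)+D_{B_0}(v)\big)+\mathcal R. \tag{4.5}$$

*Proof.* For each group $I$ we claim that

$$(1+\kappa)L(I)\le A(B_I)+D_{B_I}(v)+C_0+C\,\Xi_{B_I}.$$

The left side is at most $6K$. So the claim is trivial if $D_{B_I}(v)\ge6K$, or if $B_I$ is not good. Otherwise it follows from Lemma 5(2) and the rescaled inequality (2.3). The squares over the groups are disjoint and lie in $B_0$. Summing, and using the bound on the number of groups, gives (4.4).

For (4.5), put

$$\Phi_I=\langle v\rangle_{B_I^\uparrow}+\zeta_{B_I}+\log|I|,\qquad I\in\mathcal T .$$

The boxes $B_I^\uparrow$ have disjoint interiors. Suppose $\Phi_I\ge0$. If $B_I^\uparrow$ is good and has energy at most 1, Jensen's inequality gives $A(B_I^\uparrow)\ge1/4$. So the number of nodes with $\Phi_I\ge0$ is at most $4A(B_0)+D_{B_0}(v)+\mathcal R$.

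To count the other nodes, split $\mathcal T$ into disjoint downward paths, each ending at a leaf. The leaves are disjoint intervals of length greater than $K$, so there are at most $L(I_0)$ paths. For consecutive nodes $I\supset I'$ on a path, Poincaré's inequality gives

$$\Phi_{I'}=\Phi_I-\log2+\Delta_{I'},\qquad|\Delta_{I'}|\le\tfrac13+C\,D_{B_I^\uparrow\cup B_{I'}^\uparrow}(v)+\mathcal R .$$

With $\Phi^-=\max(-\Phi,0)$ it follows that

$$\log2\cdot\mathbf 1_{\Phi_I<0}\le\Phi_{I'}^--\Phi_I^-+|\Delta_{I'}|.$$

At a leaf $I$ we have $L(I)>1$. Lemma 5(3) and Poincaré's inequality then give $\Phi_I^-\le C(1+D_{B_I}(v))+\mathcal R$. The squares over the leaves are disjoint, so summing along all paths gives

$$\log2\cdot\#\{I:\Phi_I<0\}\le\tfrac13|\mathcal T|+C\big(L(I_0)+D_{B_0}(v)\big)+\mathcal R .$$

Since $\frac13<\log2$, (4.5) follows. $\square$

Let $\kappa_0=\max(0,\max_k(-\omega_k/2))<1$. Choose $\delta>0$ so small that $2(1-\delta)(1-3\delta)\ge2\kappa_0+2\delta$, and that Lemma 2 holds with $2\delta$ at every corner. Multiplying (4.4), with $\kappa=1-\delta$, by $1-3\delta$ gives

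$$(2\kappa_0+2\delta)L(I_0)\le(1-3\delta)\big(A(B_0)+D_{B_0}(v)\big)+C_0+\mathcal R. \tag{4.6}$$

### 4.5 A corner

Fix a corner with parameter $\nu$ and depth $n$. Put

$$D_k=D_{R_k}(v-\nu t),\qquad h_k=\hat v(-k)+\zeta_{R_{k+1}} .$$

By the Cauchy–Schwarz inequality,

$$|h_k-h_{k-1}+\nu|\le\sqrt{D_k}+\mathcal R. \tag{4.7}$$

Let $\Psi$ be the function given by Lemma 2 for $2\delta$. We claim that, if $K$ is large, then for $1\le k\le n$

$$\int_{R_k\cap\partial\Sigma}(\delta-\omega)\,dL\le(1-\delta)\big(A(R_k)+D_k\big)+\Psi(h_{k-1})-\Psi(h_k)+\mathcal R. \tag{4.8}$$

By (4.7), $|\Psi(h_{k-1})-\Psi(h_k)|\le\delta D_k+C_\delta+\mathcal R$. Here and below $C_\delta$ is independent of $K$. There are two cases.

*One side of $R_k$ has length greater than $K$.* Apply (4.6) to both sides, and use $D_{R_k}(v)\le(1+\delta)D_k+C_\delta$. The left side of (4.8) is then at most

$$(1-\delta)\big(A(R_k)+D_k\big)-\delta D_k+C_\delta-\delta K+\mathcal R .$$

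We now fix $K$ so large that $\delta K\ge2C_\delta$ and Lemma 6 applies. This gives (4.8).

*Both sides have length at most $K$.* The left side of (4.8) is bounded by a constant. So (4.8) is trivial if $D_k$ exceeds a suitable constant, or if $R_k$ is not good. Otherwise apply Lemma 2 to $u=v+\zeta_{R_k}$. The factors in Lemma 5(2) are absorbed in passing from $2\delta$ to $\delta$. The mismatch between $\zeta_{R_k}$ and $\zeta_{R_{k+1}}$ goes into $\mathcal R$, since $\Psi$ is Lipschitz.

We also need to bound the depth. For $n\ge1$, Lemma 5(3) gives

$$-\nu n/2<\log L(R_n)\le h_{n-1}+C(1+D_n)+\mathcal R .$$

By (4.7), $h_k-h_{k-1}\le-\frac34\nu+CD_k+\mathcal R$. Therefore

$$n\le C\Big(1+(h_0)_++\sum_{k\le n}D_k\Big)+\mathcal R. \tag{4.9}$$

Finally, (4.2) and the trace inequality give

$$\sum_{k\le n}D_k\le\big(1+\tfrac\delta2\big)\sum_{k\le n}D_{R_k}(w)+C+\mathcal R,\qquad h_0\le c+C(1+\sqrt D)+\mathcal R. \tag{4.10}$$

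### 4.6 Summation

Add (4.6) over the regular roots and (4.8) over the rectangles. At each corner the $\Psi$ terms telescope to at most $\Psi(h_0)\le C(1+(h_0)_+)$. Using (4.10), we obtain

$$-V-D\le C(1+c_+)-\tfrac\delta4(A+L+D)+\mathcal R. \tag{4.11}$$

Similarly, (4.5), (4.9) and (4.10) give

$$N\le C(1+c_++A+L+D)+\mathcal R. \tag{4.12}$$

Let $\mathcal G$ be the event that the area measure of $bX_\epsilon$ has mass at least $1/C$ and $H^{-1}$ norm at most $C$. By (A.4), we can choose $C$ so that $\mathcal G$ has probability at least $1/2$ for small $b$. On $\mathcal G$, Jensen's inequality gives $\log A\ge2c-C(1+\sqrt D)$. Hence, for any $p'>0$,

$$p'c_+\mathbf 1_{\mathcal G}\le\tfrac\delta8(A+D)+C_{p'} .$$

Combine this with (4.11) and a small multiple $\eta$ of (4.12). The result is

$$-V-D\le C_{p'}+Cc_+-p'c_+\mathbf 1_{\mathcal G}-\eta N+\mathcal R,$$

where $C$ and $\eta>0$ do not depend on $p'$.

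Apply (4.1) with $\mathcal F=-V$ on configurations with the given pattern, and $\mathcal F=-\infty$ elsewhere. Take $p'$ large and $b$ small, and use (4.3). The pattern then contributes at most $\exp[(C-pc_+-\eta N/2)/\hbar]$ to the expectation. For small $b$ the series $\sum_NC^{N+1}e^{-\eta N/2\hbar}$ is bounded. This proves Proposition 4. $\square$

## 5. The semiclassical limit

### 5.1 The leading order

Let $F$ be bounded and Lipschitz on $H^{-1}(\Sigma)$. Let $Z_b[F]$ be (3.1) with $V$ replaced by $V+F$.

*Lower bound.* Let $w$ be smooth with zero mean. The Cameron–Martin formula and Jensen's inequality give

$$\hbar\log\mathbb E\,e^{-(V+F)(c+bX)/\hbar}\ge-D(w)-\mathbb E(V+F)(c+w+bX). \tag{5.1}$$

By (A.4), the right side tends to $-D(w)-V_{c+w}-F(c+w)$, locally uniformly in $c$. Integrate over a short interval of $c$, and use the density of smooth functions. For every real $\omega$ this gives

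$$\liminf b^2\log Z_b[F]\ge-\inf\,(S+F/4\pi).$$

Together with Lemma 3, this proves Theorem 1(b).

*Existence of minimizers.* Let $\omega\in\mathcal A$. Comparing (5.1) for $F=0$ with Proposition 4 gives $D(v)+V_v\ge p\bar v_+-C$ for all $v$. Apply this to $(\omega-\delta)/(1-\delta)\in\mathcal A$. For some $\delta>0$ and every $p$ we get

$$D(v)+V_v\ge\delta\big(D(v)+A_v+L_v\big)+p\,\bar v_+-C_p . \tag{5.2}$$

For $s>0$ this makes $J$ coercive on $H^1$. The functional $V_v$ is weakly continuous, as noted after (A.1). So every minimizing sequence has a subsequence converging in $H^1$, and the minimizers form a nonempty compact set.

*Upper bound.* Apply Proposition 4 to $\omega-\delta\in\mathcal A$, with $p$ large. The region where $L\ge M$ or $|c|\ge M$ contributes at most $e^{(C-\eta M)/\hbar}$ to $Z_b[F]$. In particular $Z_b$ is finite.

On the remaining region we have $V\ge-2M$. Use (4.1) with $\mathcal F=-V-F$ on $\{L<M\}$. If $D(w)$ exceeds a large constant $\Lambda$, then $\mathcal F-D(w)$ is as negative as we wish. If $D(w)\le\Lambda$, then (A.1) and (A.4) give

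$$\big|(V+F)(c+w+bX_\epsilon)-V_{c+w}-F(c+w)\big|\le C\big(\Xi_0+b\|X_\epsilon\|_{-1}\big).$$

The right side has mean $O(b)$. After $\epsilon\to0$ we obtain, uniformly for $|c|\le M$,

$$4\pi sc+\hbar\log\mathbb E\big[e^{-(V+F)/\hbar}\mathbf 1_{L<M}\big]\le-\inf(J+F)+O(b).$$

Integrate over $c$, let $b\to0$, and then let $M\to\infty$. With the lower bound, this gives

$$\lim_{b\to0}\,(-b^2\log Z_b[F])=\min\,(S+F/4\pi). \tag{5.3}$$

Taking $F=0$ gives the limit in Theorem 1(a). For the concentration statement take $F=(\delta-\mathrm{dist})_+$, where $\mathrm{dist}$ is the $H^{-1}$ distance to the minimizers. By compactness, the minimum in (5.3) is then strictly greater than $S_{\rm cl}$. Also $F=0$ where $\mathrm{dist}\ge\delta$, so the probability of that event is at most $Z_b[F]/Z_b$.

### 5.2 The one-loop term

We expand about each minimizer as in [7, 8]. The uniform integrability is now supplied by (4.1).

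If $v$ is nondegenerate, $\mathcal Q_v$ is coercive on $H^1$, since it is a compact perturbation of the squared norm. So the minimizers are isolated, and hence finite in number.

By Sect. 5.1 we may restrict (3.1) to the regions $\|c+bX-v\|_{-1}<\delta$, $L<M$. The relative error is exponentially small, provided $M$ is large. Put

$$\Theta(f)=2\int f\,dA_v+\int\omega f\,dL_v .$$

In one such region, replace $c$ by $\bar v+bc$ and shift $bX$ by $v-\bar v$. The Euler–Lagrange equation is $2\int\nabla v\cdot\nabla f-4\pi s\bar f+\Theta(f)=0$. It turns the contribution of the region into

$$e^{-S_{\rm cl}/b^2+\mathcal W+s\bar v+o(1)}\int dc\;e^{sbc}\,\mathbb E\big[e^{-U_b/\hbar}\mathbf 1_{\mathcal O}\big], \tag{5.4}$$

where

$$U_b=V\big(v+b(c+X)\big)-V_v-b\,\Theta(c+X),\qquad\mathcal O=\{\|b(c+X)\|_{-1}<\delta,\ L<M\}.$$

The area and length measures appearing in $U_b$ are

$$e^{2bc+2b^2(G_0+H)}{:}e^{2bX}{:}\,dA_v,\qquad e^{bc+b^2(G_\partial/2+H)}{:}e^{bX}{:}\,dL_v .$$

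Expand them in Wiener chaos. The components of order at most two give $b^2U_v(c)+O(b^3)$ in $L^2$. The rest is $O(b^3)$ in $L^2$, by the computation in (A.2). So for each $c$ we have $U_b/b^2\to U_v(c)$ in $L^2$, and $\mathbb P(\mathcal O)\to1$. To pass to the limit in (5.4), it suffices to find $p>1$ and $\eta>0$ with

$$\hbar\log\mathbb E\big[e^{-pU_b/\hbar}\mathbf 1_{\mathcal O}\big]\le Cb^2-\eta b^2c^2 . \tag{5.5}$$

To prove (5.5), regularize $X$ and use (4.1). Write the shifted field as $bX_\epsilon+f$, with $f=bc+w$. On $\mathcal O$, $\bar f$ is bounded and $V\ge-2M$. For $1<p\le2$ and some $\eta_1>0$ this gives

$$-pU_b-D(f)\le C_M+b^2\Theta(X_\epsilon)^2-2\eta_1\|f\|_1^2 . \tag{5.6}$$

Choose $\Lambda$ with $\eta_1\Lambda^2\ge C_M$. If $\|f\|_1\ge\Lambda$, the constant $C_M$ is absorbed by the last term. If $\|bX_\epsilon\|_{-1}\ge\delta$, it is at most $C_Mb^2\|X_\epsilon\|_{-1}^2/\delta^2$.

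In the remaining case, $\|f\|_1\le\Lambda$ and $\|f\|_{-1}\le2\delta$. Let $U_b^0$ be the value of $U_b$ at $f=0$, and put $P(f)=V_{v+f}-V_v-\Theta(f)$. By (A.1),

$$|U_b-U_b^0-P(f)|\le C_\Lambda\|f\|_1\,\Xi_v .$$

By Taylor's formula, $P(f)$ differs from $\mathcal Q_v(f)-D(f)$ by at most $C_\Lambda\|f\|^3_{L^4(dA_v+dL_v)}$. The embedding of $H^1$ in this $L^4$ space is compact, so the difference is at most $o(1)\|f\|_1^2$ as $\delta\to0$.

For $p$ close to 1 and $\delta$ small, coercivity of $\mathcal Q_v$ now gives $D(f)+pP(f)\ge2\eta_2\|f\|_1^2$ with $\eta_2>0$. In all cases, therefore, for some $\eta_3>0$,

$$-pU_b-D(f)\le C\big(|U_b^0|+\Xi_v^2+b^2\Theta(X_\epsilon)^2+b^2\|X_\epsilon\|_{-1}^2\big)-\eta_3\|f\|_1^2 .$$

The bracket has mean $O(b^2)$ as $\epsilon\to0$, and $\|f\|_1^2\ge|\Sigma|\,b^2c^2$. This proves (5.5), and with it Theorem 1(c). $\square$

## 6. Polyakov conjecture

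For a solution $u$, the function $T=\partial^2u-(\partial u)^2$ is holomorphic in each flat chart, away from the marked points. It is real on the boundary, because $u_y=\frac\omega2e^u$ there. So it extends by reflection to a punctured disc about $x_j$. The accessory parameters $c_i(u)$ and $c_j^B(u)$ are its residues at $z_i$ and $x_j$. We let the marked points move within the flat regions of $g$.

The relations of [1] presuppose a smooth family of solutions. The next statement concerns the actual limit of the correlator and assumes no such family.

**Theorem 2.** Let $s>0$. For $\omega\in\mathcal A$, $S_{\rm cl}$ is a locally semiconcave function of $(z_i,x_j,\omega_k)$. Its one-sided derivative in the direction $(\dot z,\dot x,\dot\omega)$ is

$$\min_{u=H+v}\Big[-2\sum_i\mathrm{Re}\big(c_i(u)\dot z_i\big)-\sum_jc_j^B(u)\dot x_j+\frac1{4\pi}\sum_kL_v(\Gamma_k)\dot\omega_k\Big], \tag{6.1}$$

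where the minimum is over the minimizers. In particular $S_{\rm cl}$ is differentiable almost everywhere. At each point of differentiability, every minimizer satisfies

$$\frac{\partial S_{\rm cl}}{\partial z_i}=-c_i,\qquad\frac{\partial S_{\rm cl}}{\partial x_j}=-c_j^B,\qquad\frac{\partial S_{\rm cl}}{\partial\omega_k}=\frac{L_v(\Gamma_k)}{4\pi}.$$

*Proof.* Let $\tau$ denote the increment of all the parameters. Move the points by a smooth family of diffeomorphisms $\psi_\tau$, supported in the flat charts and equal to translations near the marked points. Transport the fields by

$$u_\tau\circ\psi_\tau=u-\tfrac12\log\det d\psi_\tau .$$

This is a bijection between the spaces of fields. It preserves the area and the regularization at the marked points.

Apart from the term linear in the increment of $\omega$, the difference $S_\tau[u_\tau]-S_0[u]$ consists of integrals away from the marked points. The integrands are quadratic polynomials in $\nabla u$ and, on the boundary, multiples of $e^u$. Their coefficients are smooth in $\tau$. So the first two $\tau$-derivatives are bounded by $C(1+D(v)+L_v)$, and they are continuous in $v\in H^1$.

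By (5.2), for small $\tau$ the minimum may be taken over a fixed bounded subset of $H^1$. Thus $S_{\rm cl}$ is a minimum of functions with uniformly bounded second derivatives, and is semiconcave.

We now use Danskin's standard argument. Inserting a minimizer for $\tau=0$ bounds the one-sided derivative from above by its first variation. Conversely, minimizers for $\tau\to0$ form a minimizing sequence at $\tau=0$, so a subsequence converges in $H^1$ to a minimizer. The one-sided derivative is therefore the least first variation over all minimizers.

It remains to compute the first variation. Let $Y$ be the vector field generating the motion, written as a complex function. Near the boundary take $Y=f(x)+iyf'(x)$ with $f$ real. Then $\bar\partial Y=0$ and $\partial Y$ is real on $\partial\Sigma$.

The area does not vary. The length element varies by the factor $\mathrm{Re}\,\bar\partial Y=0$. The Dirichlet integral varies by

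$$-8\,\mathrm{Re}\int(\partial u)^2\,\bar\partial Y-\int\nabla u\cdot\nabla\,\mathrm{div}\,Y=8\,\mathrm{Re}\int T\,\bar\partial Y .$$

The boundary terms in this integration by parts vanish by the two stated properties of $Y$. The variation of $S$ is thus $\frac2\pi\mathrm{Re}\int T\,\bar\partial Y\,d^2z$.

Near $z_i$, Stokes' theorem gives $\int T\bar\partial Y=-\pi c_i\dot z_i$. Near $x_j$, reflection and Stokes' theorem give $2\,\mathrm{Re}\int T\bar\partial Y=-\pi c_j^B\dot x_j$. This proves (6.1). Differentiability almost everywhere follows from Rademacher's theorem. $\square$

## 7. Classical solutions

### 7.1 One bulk and one boundary singularity

On the disc with one bulk and one boundary point, $s>0$ means $\xi<(1-\nu)/2$. Condition (2.2) becomes

$$\omega>-2\sin\frac{\pi\nu}{2}.$$

In this range Theorem 1 provides a regular solution whose action is the limit of the correlator. This partly answers the existence question left open in Sect. 5.4 of [1].

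The threshold admits two independent checks. It is the value below which the symmetric two-corner metric of Sect. 5.3 of [1] exists. It is also the $b\to0$ limit of the convergence bound for Hosomichi's integral recorded in [6].

### 7.2 Coexistence of two minima

**Theorem 3.** There are data on the disc, with $s>0$ and $\omega\in\mathcal A$, at which $S_{\rm cl}$ is not differentiable in $\omega$. At these data two minimizers have different boundary lengths.

*Proof.* Take two bulk points with $\xi_1=\frac12$ and $\xi_2=\frac12-s$, and two boundary points with $\nu=1$. Put $\omega=-1$ on the arc $\Gamma_1$ and $\omega=\Omega\ge0$ on a short arc $\Gamma_2$. These data are admissible. Denote the functional by $J_{s,\Omega}$.

We have $H=H_0+sG(\cdot,z_2)$, where $G(\cdot,z_2)$ is bounded below on $\Sigma$ and bounded on $\partial\Sigma$. So (5.2) holds uniformly for small $s\ge0$. Put

$$\ell=\int_{\partial\Sigma}e^{H_0},\qquad\Omega_0=2\ell\Big/\!\int_{\Gamma_2}e^{H_0}.$$

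*Step 1: a competitor with negative action.* Choose a constant $c$ with $e^{2c}\int e^{2H_0}<e^c\ell$. Take $v=c-M\chi$, where $0\le\chi\le1$ and $\chi=1$ on $\Gamma_2$. A point has zero capacity, so we can make $\|\chi\|_1\to0$ as $\Gamma_2$ shrinks. Then

$$J_{0,\Omega_0}(v)\to e^{2c}\int e^{2H_0}-e^c\ell+2\ell e^{c-M},$$

which is negative for large $M$. Fix such a short $\Gamma_2$. Then $\min J_{s,\Omega_0}\le-\eta<0$ for small $s$.

*Step 2: short boundaries.* There is $\ell_0\in(0,1)$ such that, for $\Omega\ge\Omega_0$ and small $s$,

$$L_v\le\ell_0\quad\Longrightarrow\quad J_{s,\Omega}(v)\ge\tfrac12L_v-Cs. \tag{7.1}$$

Indeed, if $D(v)\le\delta$ with $\delta$ small, the choice of $\Omega_0$ gives $\int\omega\,dL_v\ge\frac12L_v$. If $D(v)>\delta$ and $L_v\le\delta/3$, then $D(v)-L_v\ge\frac12(D(v)+L_v)$. In both cases Jensen's inequality gives $\bar v\le C(1+\sqrt{D(v)})$, and (7.1) follows.

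The constant field $v=\log s$ shows that $\min J_{s,\Omega}\le o(1)$ as $s\to0$, uniformly for bounded $\Omega$. So a minimizer with $L_v\le\ell_0$ has $L_v=o(1)$. By Step 1, no such minimizer exists at $\Omega=\Omega_0$.

*Step 3: long boundaries.* By (5.2), on the set $\{L_v\ge\ell_0,\ J_{s,0}\le1\}$ both $D(v)$ and $\bar v_+$ are bounded. The condition $L_v\ge\ell_0$ then bounds $\bar v$ from below. So on this set $J_{s,0}\ge-C$ and $L_v(\Gamma_2)\ge\ell_1>0$, uniformly for small $s$. For a large fixed $\Omega_1$, every minimizer of $J_{s,\Omega_1}$ therefore has $L_v<\ell_0$.

By Theorem 2, the one-sided $\Omega$-derivatives of the concave function $4\pi S_{\rm cl}$ are values of $L_v(\Gamma_2)$ at minimizers. On $[\Omega_0,\Omega_1]$ each of them is either at least $\ell_1$ or $o(1)$. The first alternative holds at $\Omega_0$ and the second at $\Omega_1$. So for small $s$ the derivative jumps at some intermediate point. $\square$

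By Theorem 1(a), this jump is a first order transition in the semiclassical limit of the correlator. It cannot occur for $\omega\ge0$, where the action is strictly convex.

## Appendix

**A Sobolev estimate.** Let $M$ be $\Sigma$ or a fixed rectangle, and fix $a\in(\frac12,1)$ close to 1. For $r<2$ close to 2, $W^{1,r}(M)$ embeds compactly in $H^a(M)$. The Hölder and Moser–Trudinger inequalities therefore give, for $p=1,2$,

$$\|e^{pf}-1\|_a\le C\|f\|_1\,e^{C\|f\|_1^2}. \tag{A.1}$$

They also show that $f\mapsto e^{pf}$ takes weakly convergent sequences in $H^1$ to convergent sequences in $H^a$. For a measure $\mu$ we use $\|\mu\|_{-a}^2=\iint k\,d\mu\,d\mu$. Here $k$ is the kernel of the Neumann operator $(1-\Delta)^{-a}$, and $0\le k\le C\,d(z,z')^{2a-2}$.

**Second moments.** Let $\mu_0$ have a density in $L^r$, for some $r>1$, with respect to area or boundary length. Let $d\mu=e^{h}{:}e^{\beta\tilde X}{:}\,d\mu_0$ with $|\beta|\le2b$. Assume that the Gaussian field $\tilde X$ has covariance $\mathcal K$ with $|\mathcal K|\le C(1+|\log d|)$. Assume also that $h/b^2$ is bounded by a fixed function with only logarithmic singularities, at the boundary or at the marked points. Then

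$$\mathbb E\|\mu-\mu_0\|_{-a}^2=\iint k\,\Big[(e^{h(z)}-1)(e^{h(z')}-1)+e^{h(z)+h(z')}\big(e^{\beta^2\mathcal K}-1\big)\Big]d\mu_0\,d\mu_0\le Cb^2 . \tag{A.2}$$

The bound follows from $|e^x-1|\le|x|e^{|x|}$ and Hölder's inequality, for $a$ close to 1 and $b$ small.

The covariance of $X_\epsilon$ is $2\pi\int_{2\epsilon^2}^\infty(p_t-|\Sigma|^{-1})\,dt+O(\epsilon)$, where $p_t$ is the Neumann heat kernel. In the flat collar, with $\bar z'$ the reflection of $z'$, it equals

$$-\log(|z-z'|+\epsilon)-\log(|z-\bar z'|+\epsilon)+O(1). \tag{A.3}$$

Away from the boundary the same formula holds without the second term.

Since $\xi_i,\nu_j>0$, the weights $e^{2H}$ on $\Sigma$ and $e^H$ on $\partial\Sigma$ lie in $L^r$ for some $r>1$. For a bounded $v\in H^1$, let $\Xi_v$ be the sum of the $H^{-a}$ distances between the measures of $v+bX_\epsilon$ and $dA_v$, $dL_v|_{\Gamma_k}$. Then (A.2) gives, uniformly in $\epsilon$,

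$$\mathbb E\,\Xi_v^2\le Cb^2 . \tag{A.4}$$

**Proof of Lemma 5.** Let $B$ be a square $B_I$ or a rectangle $R_k$, of $g$-diameter $d_B$. Put

$$\zeta_B=b\langle X_\epsilon\rangle_B+b^2\log(d_B+\epsilon),\qquad\mathsf e=\exp\big(bX_\epsilon+b^2\log\epsilon-\zeta_B\big).$$

For $B_I^\uparrow$ use the same quantities as for $B_I$. On $B$ the metric is $e^{2(v+\zeta_B)}\mathsf e^2|dz|^2$.

The logarithmic chart has bounded distortion on each $R_k$. So by (A.3), the field $\tilde X=X_\epsilon-\langle X_\epsilon\rangle_B$ has covariance

$$\log\frac{d_B+\epsilon}{|z-z'|+\epsilon}+\log\frac{d_B+\epsilon}{|z-\bar z'|+\epsilon}+O(1),$$

where the distances are those of $g$.

Rescale $B$ to unit width. This covariance is then bounded in absolute value by $C(1+|\log d(z,z')|)$, whatever the ratio $\epsilon/d_B$. Moreover $\log\mathbb E\,\mathsf e=O(b^2)$ on the boundary. At rescaled distance $y$ from the boundary, $\log\mathbb E\,\mathsf e^2=O(b^2)(1+|\log y|)$.

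On the rescaled box, let $\Xi_B$ be the sum of the $H^{-a}$ distances of $\mathsf e^2d^2z$ and $\mathsf e\,dx$ from the corresponding Lebesgue measures. By (A.2), $\mathbb E\,\Xi_B\le Cb$. By (A.3), the means of $X_\epsilon$ over neighbouring boxes of comparable size differ by a variable of bounded variance. The mean over $R_1$ also has bounded variance. This proves statement 1.

Put $f=v-\langle v\rangle_B$. If $D_B(v)\le\Lambda$, then by (A.1) the integrals of $e^{2f}$ and $e^f$ change by at most $C_\Lambda\Xi_B$ when the factors $\mathsf e^2$ and $\mathsf e$ are inserted. Without these factors the integrals are bounded below, by the Jensen and trace inequalities. This proves statement 2.

Finally, $\int e^f\mathsf e\,dx\le\|e^f\|_a\,(C+\Xi_B)$. Taking logarithms and using (A.1) proves statement 3. $\square$
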